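\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\theoremstyle{definition}
\newtheorem{defni}{Definition}
\newtheorem{defn}{Definition}[section]
\newtheorem*{Q*}{Question}
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{fact}[defn]{Fact}
\theoremstyle{remark}
\newtheorem{rmq}[defn]{Remark}
\newtheorem*{exa}{Examples}

\newcommand{\C}{\mathfrak C}
\newcommand{\Gal}{\mathcal G}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\acl}{acl}

\title{On Lascar strong types in small theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that in a small theory, the Lascar strong type of a finite tuple over a finite set has finite diameter and is equal to its strong type. This removes the simplicity assumption from a theorem of Kim, for finite parameter sets. More generally, every bounded invariant equivalence relation on the type of such a tuple is a conjunction of finite definable ones. The same holds for the finite tuples of a weakly small structure. These results rest on a property of arbitrary theories: if the Lascar strong type of a tuple has infinite diameter, then its stabiliser has at least continuum many orbits on the Lascar strong types contained in the Kim--Pillay type of that tuple. This strengthens theorems of Newelski and of Kaplan, Miller and Simon.
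\end{abstract}

\maketitle

In a stable theory, Lascar strong types are strong types \cite[Lascar]{Las}. This remains true in a low simple theory \cite{Bue,Sha} and in a supersimple one \cite{BPW}, but Chernikov has recently shown that it fails in some simple theories \cite{Che}. Kim proved it for small simple theories. He also showed that in any small theory, an equivalence relation which is type-definable over a finite set is a conjunction of definable ones \cite{Kim}. Equality of Lascar strong types need not be type-definable however \cite[Casanovas, Lascar, Pillay and Ziegler]{CLPZ}, and Newelski proved that a Lascar strong type is type-definable precisely when its diameter is finite \cite{New}. Whether the diameter can be infinite for a finite tuple in a small theory has, to our knowledge, remained open since then. We show that it cannot, so that \emph{in a small theory, Lascar strong types of finite tuples over finite sets are strong types} (Theorem~\ref{small}).

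This is clear for an $\aleph_0$-categorical theory. It also follows from Kim's work under any hypothesis known to bound the diameters, as for a dependent or $\mathrm{NTP}_2$ theory over an extension base \cite{HP,BC}, or for an amenable theory \cite{HKP}. The closest earlier result needing no such hypothesis is due to Gismatullin and Newelski, who treated the analogous problem for groups: in a small theory, the least invariant subgroup of bounded index of a definable group is type-definable \cite[Section~4]{GN}.

We then go beyond small theories. A Lascar strong type of infinite diameter is known to come with continuum many others \cite{New}, and in a countable language they cannot be classified smoothly \cite[Kaplan, Miller and Simon]{KMS}. These theorems produce many types over a \emph{model}, which a small theory may well have. We produce many types over the \emph{tuple itself}, in any theory (Theorem~\ref{dich}). Finally, we extend Theorem~\ref{small} to weakly small structures, where only types in one variable are counted (Theorem~\ref{weak}).

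We work in a monster model $\C$ of a complete theory, possibly many-sorted. Models, tuples and parameter sets have size less than the saturation of $\C$, and an equivalence relation is \emph{bounded} if the number of its classes is less than that cardinal too. It is \emph{finite} if it has finitely many classes.

\begin{defni}
The \emph{Lascar distance} over $A$ between two tuples $a$ and $b$ is the least $n$ for which there are tuples $a=a_0,\dots,a_n=b$ such that any two consecutive ones have the same type over some model containing $A$. It is $\infty$ if there is no such $n$. The \emph{Lascar strong type} of $a$ over $A$ is the set of tuples at finite distance from $a$.
\end{defni}

The \emph{strong type} of a finite tuple over $A$ is its class modulo the conjunction of all finite $A$-definable equivalence relations. Its class modulo the finest bounded equivalence relation type-definable over $A$ is its \emph{Kim--Pillay type}, which lies between the Lascar strong type and the strong type.

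\begin{defni}
A theory is \emph{small} if its spaces of types in finitely many variables over $\emptyset$ are all countable. Following Belegradek, a structure is \emph{weakly small} if the space of $1$-types over each of its finite subsets is countable.
\end{defni}

\begin{defni}
A topological space is \emph{scattered} if each of its non-empty subsets has an isolated point. A finite tuple $a$ is \emph{scattered over $A$} if the types over $Aa$ which extend $\tp(a/A)$ form a scattered space.
\end{defni}

In other words, these types have an ordinal Cantor rank. In a small theory, every finite tuple is scattered over every finite set. In a weakly small structure, every element is scattered over every finite subset (see \cite[Section~1]{Mil} for the Cantor rank in this setting).

The following examples show that our finiteness assumptions are needed.

\begin{exa}
\emph{A large finite diameter} \cite{CLPZ}. For $n\geq3$, let $C_n$ be $\mathbf Q/\mathbf Z$ with its circular order and the rotation by $1/n$. Two points have the same type over some model if and only if they are less than $1/n$ apart. So the circle is a single Lascar strong type, of diameter at least $n/2$. In the next three examples, a back-and-forth eliminates quantifiers and shows that the Lascar distance on each $C_n$ is unchanged. A tuple from which a point of every circle can be defined then has a Lascar strong type of infinite diameter.

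\emph{An infinite tuple.} The disjoint union of the circles $C_n$, each named by a predicate, has a small theory. Take a tuple with one point on each circle. Ivanov gave an $\aleph_0$-categorical example in a finite language \cite{Iva}.

\emph{An infinite parameter set.} Take the circles as sorts, and add two sorts $X$ and $Y$. For each $n$, add a map sending an element of $X$ and $n$ distinct elements of $Y$ to a point of $C_n$, and pass to the Fra\"iss\'e limit. Its theory is small. Over infinitely many elements of $Y$, an element of $X$ defines a point of every circle.

\emph{An element lying outside a weakly small structure.} To the disjoint union of the circles, add the sets $C_3\times\dots\times C_n\times\mathbf N$, with one partial projection onto each circle and predicates for their domains. A finite subset defines points on finitely many circles only, so this one-sorted structure is weakly small. In an elementary extension, some element has a projection on every circle.
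\end{exa}

\section{The Lascar distance}

Unless stated otherwise we work over $\emptyset$, the general case following by naming parameters. We write $d$ for the Lascar distance and $[a]$ for the Lascar strong type of $a$. Let $\Gamma$ be the subgroup of $\Aut(\C)$ generated by the pointwise stabilisers of models. It is a normal subgroup.

Type-definable sets may involve parameters. Recall that they are closed under projection, and that a type-definable set which is invariant over $A$ is type-definable over $A$. For a complete type $p$ over $\emptyset$, let $S_p(B)$ be the space of its complete extensions over $B$. We allow $B=\C$.

\begin{fact}\label{dist}\emph{(see \cite{CLPZ,Zie})}
The distance $d$ is invariant under $\Aut(\C)$, and the condition $d(x,y)\leq n$ is type-definable over $\emptyset$ for each $n$. The Lascar strong type $[a]$ is the orbit of $a$ under $\Gamma$. Equality of Lascar strong types is the finest bounded invariant equivalence relation, and the same holds on the realisations of any complete type.
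\end{fact}

\begin{fact}\label{newelski}\emph{(Newelski \cite{New})}
A type-definable Lascar strong type has finite diameter.
\end{fact}

Let $E$ be a bounded invariant equivalence relation on $p(\C)$. A subset of $p(\C)/E$ is closed in the \emph{logic topology} if its preimage in $p(\C)$ is type-definable. The group $\Aut(\C)$ acts transitively on this space by homeomorphisms.

\begin{fact}\label{logic}\emph{(see \cite[Section~2]{KR})}
For every model $M$, the logic topology is the quotient topology given by the natural map from $S_p(M)$ onto $p(\C)/E$. It is compact, and it is Hausdorff if and only if $E$ is type-definable.
\end{fact}

We write $\Omega_a$ for the space of Lascar strong types of realisations of $\tp(a)$. These are all conjugate to $[a]$. So if $[a]$ has finite diameter $N$, equality of Lascar strong types is defined on $\tp(a)$ by $d(x,y)\leq N$, and $\Omega_a$ is Hausdorff.

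The next three lemmas are well known, and we include their short proofs.

\begin{lem}\label{finite}
Let $p$ be the type of a finite tuple, and $E$ a finite invariant equivalence relation on $p(\C)$ with type-definable classes. Then $E$ is the restriction of a finite $\emptyset$-definable equivalence relation.
\end{lem}

\begin{proof}
Both $E$ and its complement in $p(\C)^2$ are type-definable and invariant, hence type-definable over $\emptyset$. By compactness, some formula $\varepsilon(x,y)$ without parameters agrees with $E$ on $p(\C)$. By compactness again, $\varepsilon$ defines a finite equivalence relation on some formula $\theta$ of $p$. Add the complement of $\theta$ as one more class.
\end{proof}

\begin{lem}\label{disc}
Let $a$ be a finite tuple. Then $[a]$ is the strong type of $a$ if and only if $[a]$ has finite diameter and $\Omega_a$ is totally disconnected.
\end{lem}

\begin{proof}
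If $[a]$ is a strong type, its diameter is finite by Fact~\ref{newelski}, and the classes of finite definable equivalence relations give clopen sets separating the points of $\Omega_a$.

Conversely, let $b$ realise $p=\tp(a)$, with $[b]\neq[a]$. As $\Omega_a$ is compact, Hausdorff and totally disconnected, a clopen set separates $[a]$ from $[b]$. By compactness, its preimage has the form $X_c=\varphi(\C,c)\cap p(\C)$. The conjugates of $X_c$ are the sets $X_{c'}$ where $c'$ realises $\tp(c)$. They are unions of Lascar strong types, so there are boundedly many of them. Moreover, $X_{c'}=X_{c''}$ if and only if
$$\forall x\,\big(\theta(x)\rightarrow(\varphi(x,c')\leftrightarrow\varphi(x,c''))\big)$$
holds for some $\theta$ in $p$. So the realisations of $\tp(c)$ are covered by boundedly many definable sets, on each of which $X_{c'}$ is constant. By saturation, $X_c$ has finitely many conjugates. Lemma~\ref{finite}, applied to the relation of belonging to the same conjugates of $X_c$, shows that $a$ and $b$ have different strong types.
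\end{proof}

\begin{lem}\label{scat}
\begin{enumerate}
\item A countable compact Hausdorff space is scattered.
\item A scattered Hausdorff space is totally disconnected.
\item A continuous Hausdorff image of a scattered compact space is scattered.
\end{enumerate}
\end{lem}

\begin{proof}
It is enough to test scatteredness on closed sets, so the first point follows from Baire's theorem. For the second, an isolated point of a connected subset is clopen in it. For the third, let $f$ be the map and $Y$ a non-empty closed subset of the image. By compactness and Zorn's lemma, there is a minimal closed set $X$ with $f(X)=Y$. If $x$ is isolated in $X$, then $f(X\setminus\{x\})$ is closed and differs from $Y$. It must be $Y\setminus\{f(x)\}$, so $f(x)$ is isolated in $Y$.
\end{proof}

\section{General facts about minimal flows of types}

In this section and the next, $a$ is a tuple of any length, $p$ is its type, and the theory is arbitrary. The group $\Aut(\C)$ acts by homeomorphisms on the compact space $S_p(\C)$.

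\begin{defn}
A tuple \emph{represents} a type $z$ in $S_p(\C)$ if it realises the restriction of $z$ to some model.
\end{defn}

If $b$ represents $z$ and $\sigma$ is an automorphism, then $\sigma b$ represents $\sigma z$.

\begin{lem}\label{rep}
Two representatives of the same type are at distance at most $2$.
\end{lem}

\begin{proof}
Suppose that they realise the restrictions of $z$ to $M$ and to $M'$. Each of them is at distance at most $1$ from any realisation of the restriction of $z$ to $M\cup M'$.
\end{proof}

By a \emph{minimal flow} we mean a minimal non-empty closed $\Gamma$-invariant subset $Z$ of $S_p(\C)$. If $V$ is a non-empty open subset of $Z$, the complement of $\Gamma V$ in $Z$ is closed and $\Gamma$-invariant, hence empty. So every $\Gamma$-orbit in $Z$ meets $V$, and finitely many $\Gamma$-translates of $V$ cover $Z$.

\begin{lem}\label{flow}
There is a minimal flow $Z$ containing a type $z_0$ represented by $a$. Every type in $Z$ concentrates on the Kim--Pillay type of $a$.
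\end{lem}

\begin{proof}
Minimal flows exist by compactness and Zorn's lemma. Take one, a type in it, and a representative $c$ of that type. Let $\sigma$ be an automorphism sending $c$ to $a$. As $\Gamma$ is normal, the image of the flow under $\sigma$ is again a minimal flow. This gives $Z$ and $z_0$.

The Kim--Pillay type of $a$ is type-definable and $\Gamma$-invariant, hence type-definable over any model. Since $a$ realises the restriction of $z_0$ to a model, $z_0$ concentrates on it. The types which do so form a closed $\Gamma$-invariant set, and this set contains $Z$ by minimality.
\end{proof}

We fix such $Z$ and $z_0$, and a model $M$ containing $a$.

\begin{defn}
For two realisations $b$ and $b'$ of $p$, we write $b\mathrel{F_n}b'$ if there is an automorphism $\sigma$ of $\C$ with
$$d(a,\sigma a)\leq n\qquad\text{and}\qquad d(\sigma b,b')\leq n.$$
We write $F$ for the union of the relations $F_n$.
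\end{defn}

Thus $b\mathrel{F}b'$ holds if and only if some automorphism stabilising $[a]$ sends $[b]$ to $[b']$. In particular, $F$ is an equivalence relation.

\begin{lem}\label{closed}
The relations $F_n$ are reflexive and symmetric, and they increase with $n$. They depend only on the types of their arguments over $a$, and they induce closed relations on $S_p(a)$.
\end{lem}

\begin{proof}
Reflexivity and monotonicity are clear, and symmetry follows on replacing $\sigma$ by $\sigma^{-1}$. If $\sigma$ witnesses $b\mathrel{F_n}b'$ and $\tau$ fixes $a$, then $\tau\sigma$ witnesses $b\mathrel{F_n}\tau b'$. Together with symmetry, this gives the second assertion. Finally, $b\mathrel{F_n}b'$ says that there is a pair $(x,y)$ having the same type as $(a,b)$, with $d(a,x)\leq n$ and $d(y,b')\leq n$. This condition is type-definable over $a$. It defines a closed set of types of pairs over $a$, whose image in $S_p(a)\times S_p(a)$ is compact.
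\end{proof}

We also regard $F_n$ as a closed relation on $Z$, by restricting types to $a$.

\begin{prop}\label{key}
If some $F_n$ has non-empty interior in $Z\times Z$, then $[a]$ has finite diameter.
\end{prop}

\begin{proof}
Let $U$ and $V$ be non-empty open subsets of $Z$ with $U\times V\subset F_n$. There is some $\delta$ in $\Gamma$ with $\delta z_0\in U$. Let $b$ realise the restriction of $\delta z_0$ to $M$. As $\delta a$ also represents $\delta z_0$, the distance $d(a,b)$ is finite by Lemma~\ref{rep}. Put $m=2n+d(a,b)+2$.

Let $z$ be in $V$, and let $b'$ realise its restriction to $M$. Then $b\mathrel{F_n}b'$, and if $\sigma$ witnesses this we have
$$d(a,b')\leq d(a,\sigma a)+d(\sigma a,\sigma b)+d(\sigma b,b')\leq 2n+d(a,b).$$
By Lemma~\ref{rep}, every representative of a type in $V$ is at distance at most $m$ from~$a$.

Choose $\gamma_1,\dots,\gamma_k$ in $\Gamma$ such that the sets $\gamma_iV$ cover $Z$. A representative of a type in $\gamma_iV$ is at distance at most $m$ from $\gamma_ia$. So every representative of a type in $Z$ is at distance at most
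$$N=m+\max_i d(a,\gamma_ia)$$
from $a$, and $N$ is finite. Now for any $\gamma$ in $\Gamma$, the tuple $\gamma a$ represents $\gamma z_0$, which lies in $Z$. Hence $d(a,\gamma a)\leq N$. As $[a]=\Gamma a$ and $d$ is invariant, the diameter of $[a]$ is at most $N$.
\end{proof}

\begin{cor}\label{diam}
If $S_p(a)$ is scattered, then $[a]$ has finite diameter.
\end{cor}

\begin{proof}
The image of $Z$ in $S_p(a)$ has an isolated point. Its preimage $U$ in $Z$ is open and non-empty, and $U\times U\subset F_0$.
\end{proof}

\begin{rmq}
The covering step in Proposition~\ref{key} goes back to the weak generic types of Newelski and Petrykowski \cite{NP}. Pel\'aez \cite{Pel} and Zambella \cite{Zam} used arguments of this kind to reprove Fact~\ref{newelski}, and topological dynamics is applied systematically to strong types in \cite{KPR,KR}. The additional point here is that the flow may be moved so as to pass through $[a]$. After that, an open set on which the type over $a$ is constant already bounds the diameter.
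\end{rmq}

\section{A property of Lascar strong types of infinite diameter}

\begin{thm}\label{dich}
In any complete theory, let $a$ be a tuple whose Lascar strong type has infinite diameter. There is a family $(b_\eta)_{\eta\in2^\omega}$ in the Kim--Pillay type of $a$ with the following properties.
\begin{enumerate}
\item If $\eta$ and $\nu$ differ in finitely many places, then $[b_\eta]=[b_\nu]$.
\item If they differ in infinitely many places, then no automorphism stabilising $[a]$ sends $[b_\eta]$ to $[b_\nu]$.
\item The types $\tp(b_\eta/a)$ are pairwise distinct.
\end{enumerate}
If the language is countable and $M$ is a countable model containing the countable tuple $a$, one may also require the map $\eta\mapsto\tp(b_\eta/M)$ to be continuous.
\end{thm}

\begin{proof}
By Proposition~\ref{key}, every $F_n$ is closed and nowhere dense in $Z\times Z$. We follow the classical Glimm--Effros construction \cite[Theorem~3.4.5]{BK}, with an ultrafilter to make up for the lack of a metric on $Z$.

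We build non-empty clopen subsets $U_n$ of $Z$, starting from $U_0=Z$, and elements $\gamma_n$ of $\Gamma$. For $s$ in $2^n$, write $\gamma_s=\gamma_0^{s(0)}\cdots\gamma_{n-1}^{s(n-1)}$. We require that
\begin{itemize}
\item[(a)] $U_{n+1}\cup\gamma_nU_{n+1}\subset U_n$,
\item[(b)] $\gamma_sU_{n+1}\times\gamma_t\gamma_nU_{n+1}$ is disjoint from $F_n$ for all $s$ and $t$ in $2^n$.
\end{itemize}
Suppose that $U_n$ and $\gamma_0,\dots,\gamma_{n-1}$ are given. The pairs $(z,z')$ such that $(\gamma_sz,\gamma_tz')$ lies outside $F_n$ for all $s,t$ in $2^n$ form a dense open subset of $Z\times Z$. It contains a product $V\times W$ of non-empty clopen subsets of $U_n$. By minimality there is $\gamma_n$ in $\Gamma$ such that $\gamma_nV$ meets $W$, and we put $U_{n+1}=V\cap\gamma_n^{-1}W$. In the countable case, we enumerate the formulae over $M$, and shrink $U_{n+1}$ so that the $n$th formula has a constant truth value on $\gamma_sU_{n+1}$ for each $s$ in $2^{n+1}$.

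Take $z$ in the intersection of the sets $U_n$, and a non-principal ultrafilter $\mathcal U$ on $\omega$. Put
$$z_\eta=\lim_{k\to\mathcal U}\gamma_{\eta|k}\,z,$$
and let $b_\eta$ realise the restriction of $z_\eta$ to $M$. By Lemma~\ref{flow}, $b_\eta$ lies in the Kim--Pillay type of $a$. By (a), the closed sets $\gamma_{\eta|k}U_k$ decrease with $k$, so $z_\eta$ belongs to all of them. This gives continuity in the countable case.

Suppose that $\eta$ and $\nu$ agree from $n$ on, and put $\gamma=\gamma_{\nu|n}\gamma_{\eta|n}^{-1}$. Then $\gamma_{\nu|k}=\gamma\gamma_{\eta|k}$ for all $k\geq n$, so $z_\nu=\gamma z_\eta$. Both $b_\nu$ and $\gamma b_\eta$ represent this type, which proves (1).

If $\eta(n)\neq\nu(n)$, then $b_\eta\mathrel{F_n}b_\nu$ fails, by (b) and the symmetry of $F_n$. With Lemma~\ref{closed}, this proves (3). If it happens for infinitely many $n$, then $b_\eta\mathrel{F}b_\nu$ fails since the $F_n$ increase, which proves (2).
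\end{proof}

\begin{rmq}
If one weakens (2) to $[b_\eta]\neq[b_\nu]$, one recovers Newelski's count of Lascar strong types \cite{New} and, in the countable case, the non-smoothness theorem of Kaplan, Miller and Simon \cite{KMS}. Theorem~\ref{dich} shows that both persist after dividing by the stabiliser of $[a]$.
\end{rmq}

\section{Small theories}

From now on, tuples are finite. We first pass from finite diameter to strong types. For a small theory one could quote Kim's theorem here, but we need an argument using only the types over $a$ which extend $\tp(a)$. The idea of dividing this space by $F$ is already in Kim's proof \cite{Kim}, where it is attributed to Lascar.

\begin{prop}\label{strong}
If $a$ is scattered over $\emptyset$, then $[a]$ is the strong type of $a$.
\end{prop}

\begin{proof}
By Corollary~\ref{diam}, $[a]$ has a finite diameter $N$. So $F=F_N$ is a closed equivalence relation on $S_p(a)$, and the quotient $Q=S_p(a)/F$ is Hausdorff. By Lemma~\ref{scat}, it is scattered, hence totally disconnected.

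Let $\pi$ be the map from $\Omega_a$ to $Q$ which sends $[b]$ to the class of $\tp(b/a)$. It is well defined, and its composition with the quotient map $S_p(M)\to\Omega_a$ is continuous. So $\pi$ is continuous, and it is constant on the connected component of $[a]$. But $a\mathrel{F}b$ implies $[a]=[b]$, so this component is a single point. As $\Omega_a$ is homogeneous, it is totally disconnected, and Lemma~\ref{disc} applies.
\end{proof}

We turn to arbitrary bounded invariant equivalence relations. They correspond to subgroups of a profinite group, and we have to show that these subgroups are closed. Note that a space of double cosets of a compact Hausdorff group by two closed subgroups is Hausdorff.

\begin{lem}\label{group}
Let $G$ be a compact Hausdorff group, with closed subgroups $K$ and $L$ such that $K\backslash G/L$ is scattered. Let $H$ be a subgroup of $G$ containing $K$. If $H\cap L$ is closed, then $H$ is closed.
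\end{lem}

\begin{proof}
The image of the closure $\overline H$ in $K\backslash G/L$ has an isolated point. So for some $h$, the set $W=\overline H\cap KhL$ is non-empty and open in $\overline H$. By density we may take $h$ in $H$. By density again, the left translates of $W$ by elements of $H$ cover $\overline H$, so finitely many of them do, say $h_1W,\dots,h_mW$. An element of $H$ can thus be written $h_jkhl$ with $k$ in $K$ and $l$ in $L$, and then $l$ belongs to $H$. It follows that
$$H=\bigcup_{j=1}^m h_jKh(H\cap L),$$
which is compact.
\end{proof}

Let $\Gal$ be the profinite group of elementary permutations of $\acl^{eq}(\emptyset)$. For a tuple $c$, it acts continuously and transitively on the profinite space of strong types extending $\tp(c)$. The stabiliser $K_c$ of the strong type of $c$ is a closed subgroup, and it is the image of $\Aut(\C/c)$ in $\Gal$.

\begin{lem}\label{double}
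Let $cb$ be a subtuple of $a$. If the types over $a$ which extend $\tp(b/c)$ form a scattered space, then $K_a\backslash K_c/K_{cb}$ is scattered.
\end{lem}

\begin{proof}
Let $M$ be a model containing $a$. Every type over $M$ extending $\tp(b/c)$ has the form $\tp(\sigma b/M)$ with $\sigma$ in $\Aut(\C/c)$. The strong type of $(c,\sigma b)$ depends continuously on it, and the orbit of the strong type of $cb$ under $K_c$ is homeomorphic to $K_c/K_{cb}$. So sending $\tp(\sigma b/M)$ to the double coset of $\sigma$ defines a continuous map onto $K_a\backslash K_c/K_{cb}$.

If $\sigma b$ and $\tau b$ have the same type over $a$, with $\sigma$ and $\tau$ fixing $c$, then $\rho\sigma b=\tau b$ for some $\rho$ fixing $a$. As $\tau^{-1}\rho\sigma$ fixes $cb$, the double cosets of $\sigma$ and $\tau$ are equal. Our map therefore factors through the restriction of types to $a$, which is a quotient map. We conclude by Lemma~\ref{scat}(3).
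\end{proof}

\begin{prop}\label{invariant}
Let $a=a_1\cdots a_n$ be a concatenation of tuples such that for each $i$, the types over $a$ which extend $\tp(a_i/a_1\cdots a_{i-1})$ form a scattered space. Assume that $[a]$ is the strong type of $a$. Then every bounded invariant equivalence relation $E$ on the realisations of $\tp(a)$ is the restriction of a conjunction of finite $\emptyset$-definable equivalence relations.
\end{prop}

\begin{proof}
By Fact~\ref{dist} and the assumption on $[a]$, the classes of $E$ are unions of strong types. So $\Gal$ permutes them, and the stabiliser $H$ of the class of $a$ contains $K_a$. Put $K_i=K_{a_1\cdots a_i}$, so that $K_0=\Gal$ and $K_n=K_a$. The group $H\cap K_n=K_n$ is closed. If $H\cap K_i$ is closed for some $i\geq1$, then so is $H\cap K_{i-1}$, by Lemma~\ref{double} and by Lemma~\ref{group} applied with $G=K_{i-1}$, $K=K_a$ and $L=K_i$. By downward induction, $H$ is closed.

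It follows that $H$ is the intersection of the open subgroups $H'$ of $\Gal$ containing it. Given such an $H'$, declare $\sigma a$ and $\tau a$ equivalent if the image of $\sigma^{-1}\tau$ lies in $H'$. This is well defined as $H'$ contains $K_a$, and it is a finite invariant equivalence relation. Each class is the union of a closed set of strong types, so it is type-definable. The relation $E$ is the conjunction of these relations, and Lemma~\ref{finite} applies to each of them.
\end{proof}

\begin{thm}\label{main}
In any complete theory, let $a$ be a finite tuple which is scattered over a set $A$. Then
\begin{enumerate}
\item The Lascar strong type of $a$ over $A$ has finite diameter.
\item It is equal to the strong type of $a$ over $A$.
\item Every bounded $A$-invariant equivalence relation on the realisations of $\tp(a/A)$ is the restriction of a conjunction of finite $A$-definable equivalence relations.
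\end{enumerate}
\end{thm}

\begin{proof}
Name the elements of $A$. Apply Corollary~\ref{diam}, Proposition~\ref{strong}, and Proposition~\ref{invariant} with $n=1$.
\end{proof}

\begin{thm}\label{small}
In a small theory, the three conclusions of Theorem~\ref{main} hold for every finite tuple over every finite set. In particular, Lascar strong types, Kim--Pillay types and strong types of finite tuples coincide over finite sets.
\end{thm}

\begin{proof}
There are countably many types in finitely many variables over a finite set, so Lemma~\ref{scat}(1) applies.
\end{proof}

\begin{cor}
A countable complete theory in which two finite tuples have the same strong type but different Lascar strong types over a finite set has continuum many countable models up to isomorphism.
\end{cor}

\begin{proof}
By Theorem~\ref{small} it has uncountably many, hence continuum many, types in some finite tuple of variables. A countable model realises only countably many of them.
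\end{proof}

\begin{cor}
In a small theory, $\Gamma$ is dense in $\Aut(\C/\acl^{eq}(\emptyset))$ for the topology of pointwise convergence.
\end{cor}

\begin{proof}
If $\sigma$ fixes $\acl^{eq}(\emptyset)$ and $a$ is a finite tuple, then $\sigma a$ has the same strong type as $a$. So $\sigma a$ lies in $[a]=\Gamma a$.
\end{proof}

\section{Weakly small structures and groups}

Weak smallness says nothing about types in several variables, so a tuple has to be handled one coordinate at a time. This is where Theorem~\ref{main}(3) is needed.

\begin{lem}\label{step}
If $[a]$ is the strong type of $a$, and if $b$ is scattered over $a$, then $[ab]$ is the strong type of $ab$.
\end{lem}

\begin{proof}
Let $r=\tp(b/a)$. On $r(\C)$, define $b'\mathrel{E}b''$ by $[ab']=[ab'']$. This relation is bounded and invariant over $a$. By Theorem~\ref{main}(3), it is a conjunction of finite $a$-definable equivalence relations. So the class $B$ of $b$ is type-definable, and the compact space $r(\C)/E$ is totally disconnected.

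By Lemma~\ref{disc}, $[a]$ has a finite diameter $N$. We claim that $a'b'$ lies in $[ab]$ if and only if $d(a'b',ab'')\leq N$ for some $b''$ in $B$. This condition is clearly sufficient. Conversely, let $a'b'$ be in $[ab]$. Then $d(a',a)\leq N$, so there is a product $\sigma$ of at most $N$ automorphisms, each fixing a model, with $\sigma a'=a$. Put $b''=\sigma b'$. We have $d(a'b',ab'')\leq N$ and $[ab'']=[ab]$, so $b''$ lies in $B$. This proves the claim. It follows that $[ab]$ is type-definable. By Fact~\ref{newelski} it has finite diameter, and $\Omega_{ab}$ is Hausdorff.

The projection from $\Omega_{ab}$ to $\Omega_a$ is continuous, and $\Omega_a$ is totally disconnected by Lemma~\ref{disc}. So the connected component of $[ab]$ lies in the fibre above $[a]$. This fibre is the image of $r(\C)/E$ under the continuous injection induced by $b'\mapsto[ab']$. As the source is compact and the target is Hausdorff, the fibre is homeomorphic to $r(\C)/E$. The component of $[ab]$ is thus a single point. By homogeneity $\Omega_{ab}$ is totally disconnected, and Lemma~\ref{disc} applies.
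\end{proof}

\begin{thm}\label{weak}
In a weakly small structure, the three conclusions of Theorem~\ref{main} hold for every finite tuple $a$ of the structure, over every finite subset $A$ of the structure.
\end{thm}

\begin{proof}
Naming the elements of $A$ preserves weak smallness. Let $a_1,\dots,a_n$ be the coordinates of $a$. The spaces of $1$-types over $a$ and over its subtuples are countable, hence scattered. In particular, each $a_i$ is scattered over $a_1\cdots a_{i-1}$. By Proposition~\ref{strong}, Lemma~\ref{step} and induction, $[a]$ is the strong type of $a$. Its diameter is finite by Lemma~\ref{disc}, and Proposition~\ref{invariant} gives the third conclusion.
\end{proof}

The next result contains the theorem of Gismatullin and Newelski quoted in the introduction. It applies to a group defined over a finite set in a small theory, and also to the monster extension of a weakly small group, over any finite subset of that group.

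\begin{cor}\label{components}
Let $G$ be an $A$-definable group in $\C$ such that the types over $A$ of elements of $G$ form a scattered space. Then every $A$-invariant subgroup $H$ of bounded index in $G$ is an intersection of $A$-definable subgroups of finite index. In particular, $G^{000}_A=G^{00}_A=G^0_A$.
\end{cor}

\begin{proof}
As in \cite[Section~3]{GN}, add a new sort $X$ on which $G$ acts regularly on the left, and fix $x_0$ in $X$. The new structure is interpretable in $\C$ over $A$. For $h$ in $G$, the map $gx_0\mapsto ghx_0$ extends by the identity of $\C$ to an automorphism. So all elements of $X$ have the same type over $A$. Their types over $Ax_0$ correspond homeomorphically to the types of elements of $G$ over $A$, so $x_0$ is scattered over $A$.

The relation $y\in Hx$ is a bounded $A$-invariant equivalence relation on $X$. By Theorem~\ref{main}(3), it is a conjunction of finite $A$-definable equivalence relations $E_i$. The set $H_i=\{g\in G:x\mathrel{E_i}gx\}$ does not depend on $x$, because the automorphisms fixing $\C$ act transitively on $X$. So $H_i$ is an $A$-definable subgroup whose orbits on $X$ are the classes of $E_i$. It has finite index, and $H$ is the intersection of the groups $H_i$.
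\end{proof}

\begin{Q*}
In a small simple theory, Lascar strong types are strong types over every parameter set \cite{Kim}. Our example with an infinite parameter set shows that this fails for small theories in general, but it uses circular orders. Does it hold in every small theory without the strict order property?
\end{Q*}

\end{document}
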